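\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\boQ}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Direct limits of regular rings]
{Coherent direct limits of regular rings \\ are regular}
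\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a direct limit of commutative regular Noetherian rings.
The transition maps are arbitrary, and the Krull dimensions may be
unbounded. We prove that every $R$-module admitting a resolution by
finitely generated free modules has finite projective dimension.
Hence $R$ is regular whenever it is coherent, and in this case Tor is
rigid for finitely presented $R$-modules. These results hold in all
characteristics. When $R$ contains the rational numbers, we also show
that the projective dimension of such a module $M$ does not exceed the
number of generators of $\Ext^1_R(M,M)$. This bound appears to be new
already for regular local rings, where it is a quantitative version of
Jothilingam's theorem that modules without self-extensions are free.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

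A standard way to study a large commutative ring is to present it as
a direct limit of Noetherian rings. Sometimes the Noetherian rings can
be chosen regular, and then we call the limit \emph{ind-regular}.
Polynomial rings in infinitely many variables over a field and
perfections of regular rings of prime characteristic are examples.
So are the valuation rings containing~$\boQ$, by Zariski's local
uniformization. Does an ind-regular ring inherit the homological
regularity of the rings from which it is built?

The property in question is expressed by the following classical
theorem.

\begin{thm}[Serre~\cite{Ser}, Bass--Murthy~{\cite[Lemma~4.5]{BM}}]
\label{serre-theorem}
Let $S$ be a commutative Noetherian ring all of whose local rings are
regular. Then every finitely generated $S$-module has finite
projective dimension.
\end{thm}

Accordingly, a coherent ring is called \emph{regular} if all its
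finitely presented modules have finite projective
dimension~\cite{Bert,Gla}. So the problem is to decide \emph{whether
every coherent ind-regular ring is regular}. To our knowledge, this has
been known only under additional assumptions, such as flatness of the
transition maps or a bound on the dimensions. Without them there is an
evident difficulty. A resolution over one ring of the system need not
stay exact over the next one, and the projective dimension of a module
can grow without bound along the system.

We solve the problem affirmatively, and the solution makes sense for
noncoherent rings as well. Recall that a module is \emph{of
type\/~$\FP_\infty$} if it has a resolution, possibly infinite, by
finitely generated free modules.

\begin{thm}[Theorem~\ref{main-theorem} below] \label{intro-main}
Let $R=\varinjlim_\alpha R_\alpha$ be a direct limit of commutative
regular Noetherian rings, and let $M$ be an $R$-module of
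type\/~$\FP_\infty$. Then $M$ has finite projective dimension.
Moreover, there exist an index~$\alpha$ and a finitely generated
$R_\alpha$-module $M_\alpha$ such that
$M\simeq M_\alpha\ot_{R_\alpha}R$ and\/
$\Tor_i^{R_\alpha}(M_\alpha,R)=0$ for all $i>0$.
\end{thm}

Over a coherent ring, every finitely presented module is of
type~$\FP_\infty$. For such rings we also extend the rigidity theorem
of Auslander and Lichtenbaum.

\begin{cor}[Corollary~\ref{coherent-cor} below]
Every coherent ind-regular ring $R$ is regular. If $M$ and $L$ are
finitely presented $R$-modules and\/ $\Tor_i^R(M,L)=0$ for some
$i\ge1$, then\/ $\Tor_j^R(M,L)=0$ for all $j\ge i$.
\end{cor}

The bound on the projective dimension given by
Theorem~\ref{intro-main} depends on the directed system.
In characteristic zero there is a bound that depends on the module
alone.

\begin{thm}[Theorem~\ref{ext-theorem} below] \label{intro-ext}
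Let $R$ be an ind-regular\/ $\boQ$-algebra and $M$ be an $R$-module of
type\/~$\FP_\infty$. If the $R$-module\/ $\Ext^1_R(M,M)$ can be
generated by $b$~elements, then\/ $\pd_RM\le b$.
\end{thm}

This appears to be new even for a ring of formal power series over the
complex numbers. For cyclic modules it reads as follows.

\begin{cor}[Corollary~\ref{noetherian-cor}(c) below]
\label{intro-normal}
Let $S$ be a regular local\/ $\boQ$-algebra and\/ $\fa\subset S$ be
a proper ideal. Then the projective dimension of $S/\fa$ does not
exceed the number of generators of the normal module\/
$\Hom_S(\fa,S/\fa)$.
\end{cor}

Equality holds for complete intersections. By contrast, the number of
generators of the ideal itself gives no bound at all: three-generated
ideals can have arbitrarily large projective
dimension~\cite{Bur,Koh,Bru}.

\subsection{Earlier results on direct limits}
If the transition maps are flat, then the limit is coherent and
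regular, because resolutions remain exact after base change
(see~\cite[Section~6.2]{Gla}). If the dimensions are bounded by~$d$,
then the limit has weak global dimension at most~$d$, because Tor
commutes with direct limits (see~\cite{Bers}). A \emph{Noetherian}
direct limit of regular local rings along local maps is
regular~\cite[Tag~07DX]{SP}. Homological properties of direct limits of
regular and Cohen--Macaulay rings were further studied by
Asgharzadeh~\cite{Asg} and by Asgharzadeh, Dorreh, and
Tousi~\cite{ADT}.

Two nearby statements are false. A finitely presented module over an
ind-regular ring can have infinite flat dimension, and a module of
type~$\FP_\infty$ over an infinite \emph{product} of regular local
rings can have infinite projective dimension. Both examples come from
a construction of Bruns~\cite{Bru}; see
Section~\ref{examples-subsecn}.

\subsection{Heights along a directed system}
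The proof of Theorem~\ref{intro-main} rests on one estimate. Suppose
that the rings and the maps are local, and that the $j$-th term of
a minimal resolution over the limit ring is nonzero. Then the entries
of the $j$-th differential generate an ideal of height at least~$j$ at
all sufficiently late stages. We deduce this from the existence of big
Cohen--Macaulay modules, due to Hochster~\cite{Hoc} and
Andr\'e~\cite{And}.

The estimate is used twice. First, it shows that the projective
dimension is finite at any prime which is minimal over a finitely
generated ideal. (An analogous fact for perfect rings is well known;
cf.~\cite{BIM}.) Second, it shows that a finite free resolution over
the limit is already exact at a Noetherian stage. There the rigidity of
Tor applies, and it gives a bound \emph{independent of the prime}. The
locus where this bound fails is defined by a finitely generated ideal
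and contains none of the minimal primes of this ideal. So it is empty.

\subsection{Self-extensions}
Jothilingam~\cite{Jot} proved that a finitely generated module $M$ over
a regular local ring is free if $\Ext^1(M,M)=0$; see
also~\cite{Jor}. This is the case $b=0$ of Theorem~\ref{intro-ext} for
such rings, and it holds in any characteristic. Corollary
\ref{intro-normal} can also be compared with Stillman's conjecture,
proved by Ananyan and Hochster~\cite{AH}, which bounds the projective
dimension of a homogeneous ideal in terms of the number and the degrees
of its generators. Our bound involves no grading.

To prove Theorem~\ref{intro-ext}, we differentiate the matrices of
a minimal resolution. This is the usual cocycle for the Atiyah
class~\cite{ALJ}. A set of $b$~generators of $\Ext^1$ then provides
$b$~differential forms which span the differentials of all the entries,
modulo the ideal of entries. A computation of leading terms at a Rees
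valuation~\cite{Ree} shows that this ideal has height at most~$b$.

\subsection{Remaining questions}
We do not know whether Theorem~\ref{intro-ext} holds in positive or
mixed characteristic. Nor do we settle the related question whether
a coherent ring of characteristic~$p$ with flat Frobenius endomorphism
is regular, as Kunz's theorem~\cite{Kun} asserts in the Noetherian
case. We obtain this only when the perfection of the ring is
ind-regular (Corollary~\ref{descent-cor}).

\subsection{Structure of the paper}
Section~\ref{prelim-secn} collects the known results that we use.
The height estimate and its two consequences are proved in
Section~\ref{local-secn}. Section~\ref{main-secn} contains the main
theorem, the applications to coherent rings, and the examples.
The bound in terms of self-extensions is proved in
Section~\ref{ext-secn}.

\section{Preliminaries on Free Resolutions} \label{prelim-secn}

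All rings are commutative and unital, and all direct limits are taken
over directed posets. Local rings need not be Noetherian, but
\emph{regular local} rings always are. The residue field at a
prime~$\fp$ is denoted by~$\kappa(\fp)$. A complex
$\dotsb\rarrow F_1\rarrow F_0\rarrow0$ is called \emph{acyclic} if its
homology vanishes in positive degrees. The material of this section is
known, and we include proofs only where we need a particular
formulation.

\subsection{Modules of type $\FP_\infty$}
Let $(R,\fm,k)$ be a local ring. A complex of finitely generated free
$R$-modules is \emph{minimal} if the entries of its differentials
belong to~$\fm$. Any $R$-module $M$ of type~$\FP_\infty$ has a minimal
resolution~$F_\bullet$. One obtains it from an arbitrary resolution by
finitely generated free modules by splitting off complexes
$R\overset{1}\rarrow R$, degree by degree. Since
$\Tor_j^R(M,k)=F_j/\fm F_j$, one has $\pd_RM\le N$ if and only if
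$\Tor_{N+1}^R(M,k)=0$.

\begin{lem} \label{minimal-primes-lemma}
Let $R$ be a ring, $M$ be an $R$-module of type\/~$\FP_\infty$, and
$N\ge0$ be an integer. Assume that\/ $\pd_{R_\fp}M_\fp\le N$ for every
prime\/~$\fp$ which is minimal over a finitely generated ideal.
Then\/ $\pd_RM\le N$.
\end{lem}

\begin{proof}
Let $(F_\bullet,\dd)$ be a resolution of $M$ by finitely generated free
modules, and put $r=\rk F_{N+1}$. The space
$\Tor_{N+1}^R(M,\kappa(\fp))$ is nonzero precisely when the ranks of
$\dd_{N+1}$ and $\dd_{N+2}$ over $\kappa(\fp)$ add up to less than~$r$.
So $\pd_{R_\fp}M_\fp>N$ if and only if $\fp$ contains the ideal $J$ of
$r\times r$ minors of the block diagonal matrix
$\dd_{N+1}\oplus\dd_{N+2}$. This ideal is finitely generated. If it
were proper, a prime minimal over it would contradict the assumption.
Thus $J=R$. It follows that the $N$-th syzygy of $M$ is finitely
presented and free at every prime, so it is projective.
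\end{proof}

\subsection{The acyclicity criterion}
A finitely generated ideal $\fa=(a_1,\dotsc,a_m)$ in a ring $R$ is said
to have \emph{grade at least~$i$} if the Koszul cohomology
$H^l(a_1,\dotsc,a_m;R)$ vanishes for all $l<i$. This does not depend on
the generators, and the unit ideal has infinite grade. The grade of
a proper ideal in a regular local ring is equal to its height.

\begin{thm}[Buchsbaum--Eisenbud, Northcott] \label{acyclicity-theorem}
Let $R$ be a ring, not necessarily Noetherian, and let
$$
 0\rarrow G_s\overset{\dd_s}\rarrow G_{s-1}\rarrow\dotsb
 \overset{\dd_1}\rarrow G_0\rarrow0
$$
be a complex of finitely generated free $R$-modules. Put
$r_i=\sum_{l=i}^s(-1)^{l-i}\rk G_l$. Then $G_\bullet$ is acyclic if and
only if, for every $1\le i\le s$, the ideal of $r_i\times r_i$ minors
of\/~$\dd_i$ has grade at least~$i$.
\end{thm}

\begin{proof}
See~\cite[Theorem~9.1.6]{BH} or~\cite[Chapter~6]{Nor}.
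\end{proof}

\subsection{Rigidity of Tor}

\begin{thm}[Auslander, Lichtenbaum] \label{rigidity-theorem}
Let $M$ and $L$ be finitely generated modules over a regular local
ring~$S$. If\/ $\Tor_1^S(M,L)=0$, then\/ $\Tor_i^S(M,L)=0$ for all
$i>0$.
\end{thm}

\begin{proof}
See~\cite{Aus} for the unramified case and~\cite[Corollary~1]{Lic} for
the general one.
\end{proof}

\begin{cor} \label{rigidity-cor}
Let $S$ be a regular Noetherian ring, $T$ be a Noetherian local
$S$-algebra, and $M$ be a finitely generated $S$-module.
If\/ $\Tor_1^S(M,T)=0$, then\/ $\Tor_i^S(M,T)=0$ for all $i>0$.
\end{cor}

\begin{proof}
After localizing $S$, we may assume that $S\rarrow T$ is a local map of
local rings. By~\cite[Theorem~1.1]{AFH}, the map from $S$ to the
completion of $T$ factorizes as $S\rarrow S'\rarrow\widehat T$, where
$S'$ is a complete Noetherian local ring, the first map is flat and
local with a regular closed fiber, and the second map is surjective.
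The ring $S'$ is regular, and
$$
 \Tor_i^S(M,T)\ot_T\widehat T\simeq\Tor_i^S(M,\widehat T)
 \simeq\Tor_i^{S'}(M\ot_SS',\widehat T).
$$
Now apply Theorem~\ref{rigidity-theorem} over $S'$ and use the faithful
flatness of $\widehat T$ over~$T$.
\end{proof}

\subsection{Big Cohen--Macaulay modules and maps of Tor}
A module $B$ over a Noetherian local ring $(A,\fn)$ is a \emph{balanced
big Cohen--Macaulay module} if $B\ne\fn B$ and every system of
parameters of $A$ is a regular sequence on~$B$.

\begin{thm}[Hochster, Andr\'e] \label{big-cm-theorem}
Every Noetherian local ring has a balanced big Cohen--Macaulay module.
\end{thm}

\begin{proof}
See~\cite{Hoc} for rings containing a field and~\cite{And} for the
general case. The passage from one system of parameters to all of them
is~\cite[Corollary~8.5.3]{BH}.
\end{proof}

The next lemma is a vanishing statement of the kind studied by Hochster
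and Huneke~\cite{HH}. It is essential for us that the module $M$ in it
is arbitrary.

\begin{lem} \label{maps-of-tor-lemma}
Let $(T,\fn,k)$ be a regular local ring and $I\subset\fn$ be an ideal.
Then the natural map
$$
 \Tor_j^T(M,T/I)\rarrow\Tor_j^T(M,k)
$$
vanishes for every $T$-module $M$ and every $j>\hgt I$.
\end{lem}

\begin{proof}
Choose a prime $\fp\supset I$ of height $c=\hgt I$ and a balanced big
Cohen--Macaulay module $B$ over~$T/\fp$. Pick an element of $B$ outside
of $\fn B$ and a linear form $B/\fn B\rarrow k$ taking it to~$1$. This
gives a factorization $T/I\rarrow B\rarrow k$ of the natural
surjection. So it suffices to show that the flat dimension~$s$ of $B$
over $T$ is at most~$c$.

The number~$s$ is finite, since $T$ is regular. The functor
$\Tor_s^T({-},B)$ is left exact, and it is nonzero on some finitely
generated module. By considering a prime filtration, we see that it is
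nonzero on $T/\fq$ for some prime~$\fq$. By left exactness, it is
nonzero on~$\kappa(\fq)$. In particular $B_\fq\ne0$, so
$\fq\supset\fp$.

Put $h=\hgt\fq$. The module $\Tor_s^T(\kappa(\fq),B)$ is the $s$-th
Koszul homology of $B_\fq$ with respect to $h$~generators of the
maximal ideal of~$T_\fq$. Since $T/\fp$ is a catenary local domain, the
ideal $\fq/\fp$ contains $h-c$ elements forming a part of a system of
parameters. Each of them is a nonzerodivisor on $B_\fq$ modulo the
preceding ones. Hence the Koszul homology vanishes in the degrees above
$h-(h-c)=c$ \,\cite[Theorem~1.6.16]{BH}, and $s\le c$.
\end{proof}

\section{Ind-Regular Local Rings} \label{local-secn}

In this section we compare resolutions over an ind-regular local ring
with their liftings to the Noetherian stages.

\subsection{Setting and notation} \label{setting-subsecn}
Let $\fp$ be a prime in a direct limit of regular Noetherian
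rings~$R_\gamma$, and let $\fp_\gamma\subset R_\gamma$ be its
preimages. The localization of the limit at~$\fp$ is the direct limit
of the regular local rings $T_\gamma=(R_\gamma)_{\fp_\gamma}$ along
local maps.

Accordingly, throughout this section we fix a directed system of
regular local rings $(T_\gamma,\fm_\gamma,k_\gamma)$ and local maps,
and denote its direct limit by $(R,\fm,k)$. The maps
$T_\gamma\rarrow R$ are local, and $k=\varinjlim_\gamma k_\gamma$.
Any finite collection of elements of $R$, together with finitely many
polynomial relations between them, can be lifted to some~$T_\beta$.
The phrase ``for large~$\gamma$'' means ``for all
$\gamma\ge\gamma_0$, for a suitable index~$\gamma_0$''.

\subsection{Heights of ideals of entries}

\begin{prop} \label{height-prop}
Let $(F_\bullet,\dd)$ be a minimal resolution of an $R$-module $M$ of
type\/~$\FP_\infty$, and let $j\ge1$ be an integer such that $F_j\ne0$.
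Let $I\subset\fm_\beta$ be an ideal in $T_\beta$ such that $IR$
contains the entries of\/~$\dd_j$. Then\/ $\hgt IT_\gamma\ge j$ for
large\/~$\gamma$.
\end{prop}

\begin{proof}
Every element of $F_j/IF_j$ is a cycle in the complex
$F_\bullet/IF_\bullet$. Hence the map
\begin{equation} \label{limit-map}
 \Tor_j^R(M,R/IR)\rarrow\Tor_j^R(M,k)=F_j/\fm F_j
\end{equation}
is surjective, and therefore nonzero. The functor Tor commutes with
simultaneous direct limits of rings and modules. So~\eqref{limit-map}
is the direct limit of the maps
\begin{equation} \label{stage-map}
 \Tor_j^{T_\gamma}(M,T_\gamma/IT_\gamma)\rarrow
 \Tor_j^{T_\gamma}(M,k_\gamma), \qquad \gamma\ge\beta,
\end{equation}
where $M$ is viewed as a $T_\gamma$-module by restriction of scalars.
An element with a nonzero image under~\eqref{limit-map} comes from some
stage~$\gamma_0$, and then \eqref{stage-map} is nonzero for all
$\gamma\ge\gamma_0$. Lemma~\ref{maps-of-tor-lemma} gives
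$j\le\hgt IT_\gamma$ for these~$\gamma$.
\end{proof}

\begin{cor} \label{radical-cor}
Assume that\/ $\fm$ is the radical of an ideal generated by
$n$~elements. Then every $R$-module of type\/~$\FP_\infty$ has
projective dimension at most~$n$.
\end{cor}

\begin{proof}
Let $x_1,\dotsc,x_n$ be the elements in question and $F_\bullet$ be
a minimal resolution. Every entry of $\dd_{n+1}$ has a power in the
ideal $(x_1,\dotsc,x_n)$. Lift the entries, the elements~$x_i$, and
these relations to some~$T_\beta$. Let $I\subset\fm_\beta$ be the ideal
generated by the lifted entries. For all $\gamma\ge\beta$, Krull's
height theorem gives
$$
 \hgt IT_\gamma\le\hgt\,(x_1,\dotsc,x_n)T_\gamma\le n.
$$
By Proposition~\ref{height-prop}, it follows that $F_{n+1}=0$.
\end{proof}

\subsection{Descent of acyclicity}
A priori, a complex could become acyclic in the limit while having
nonzero homology at every stage, with each homology class dying later.
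For bounded complexes of free modules this does not happen.

\begin{prop} \label{descent-prop}
Let\/ $0\rarrow G_s\rarrow\dotsb\rarrow G_0\rarrow0$ be a complex of
finitely generated free $T_\beta$-modules such that
$G_\bullet\ot_{T_\beta}R$ is acyclic. Then
$G_\bullet\ot_{T_\beta}T_\gamma$ is acyclic for large\/~$\gamma$.
\end{prop}

\begin{proof}
Let $\fa_i\subset T_\beta$, \,$1\le i\le s$, be the ideals of minors
appearing in Theorem~\ref{acyclicity-theorem}. By that theorem, the
ideal $\fa_iR$ has grade at least~$i$, and it suffices to prove the
same for $\fa_iT_\gamma$ when $\gamma$ is large. We can treat each of
the finitely many indices~$i$ separately, and we can assume that
$\fa_i$ is a proper ideal.

Choose generators $a_1,\dotsc,a_m\in\fm_\beta$ of~$\fa_i$, and let
$K^\bullet$ be the cohomological Koszul complex of their images in~$R$.
The condition on the grade says that
$$
 0\rarrow K^0\rarrow K^1\rarrow\dotsb\rarrow K^i
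$$
is a free resolution of the cokernel of its last map. This resolution
is minimal. Its term of homological degree~$i$ is $K^0=R\ne0$, and the
entries of the differential leaving this term are the images of
$a_1,\dotsc,a_m$. Proposition~\ref{height-prop} shows that
$\hgt\fa_iT_\gamma\ge i$ for large~$\gamma$. As $T_\gamma$ is a regular
local ring, this height is equal to the grade.
\end{proof}

\section{Finiteness of Projective Dimension} \label{main-secn}

The bound in Corollary~\ref{radical-cor} varies with the prime at which
one localizes. In this section we replace it by a uniform one.

\subsection{The main theorem}

\begin{thm} \label{main-theorem}
Let $R=\varinjlim_\alpha R_\alpha$ be a direct limit of regular
Noetherian rings, and let $M$ be an $R$-module of type\/~$\FP_\infty$.
Then there exist an index~$\alpha$ and a finitely generated
$R_\alpha$-module $M_\alpha$ such that
$$
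 M\simeq M_\alpha\ot_{R_\alpha}R \qquad\text{and}\qquad
 \Tor_i^{R_\alpha}(M_\alpha,R)=0 \quad\text{for all }i>0.
$$
In particular, $M$ has a finite resolution by finitely generated
projective $R$-modules.
\end{thm}

\begin{proof}
Let $(F_\bullet,\dd)$ be a resolution of $M$ by finitely generated free
modules. Choose an index~$\alpha$ such that the matrices $\dd_1$
and~$\dd_2$ lift to matrices over $S=R_\alpha$ with zero product. We
obtain a complex of finitely generated free $S$-modules
\begin{equation} \label{three-terms}
 E_2\rarrow E_1\rarrow E_0
\end{equation}
whose base change to $R$ is $F_2\rarrow F_1\rarrow F_0$. Let $M_\alpha$
be the cokernel of $E_1\rarrow E_0$, so that $M\simeq M_\alpha\ot_SR$.
By Theorem~\ref{serre-theorem}, the $S$-module $M_\alpha$ has
a resolution $P_\bullet$ of some finite length~$N$ by finitely
generated projective modules.

We claim that the following implication holds for every prime
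$\fp\subset R$:
\begin{equation} \label{key-implication}
 \pd_{R_\fp}M_\fp<\infty \quad\Longrightarrow\quad
 \Tor_i^S(M_\alpha,R_\fp)=0 \ \text{ for all }i>0.
\end{equation}

To prove it, write $R_\fp=\varinjlim_{\gamma\ge\alpha}T_\gamma$ as in
Section~\ref{setting-subsecn}. Choose an integer $s\ge3$ with
$s\ge\pd_{R_\fp}M_\fp$. The image $Z$ of the localization of~$\dd_s$
is a finitely generated projective, hence free, $R_\fp$-module. So
$$
 0\rarrow Z\rarrow(F_{s-1})_\fp\rarrow\dotsb\rarrow(F_1)_\fp
 \rarrow(F_0)_\fp\rarrow0
$$
is an acyclic complex of finitely generated free $R_\fp$-modules. Lift
it to a complex $G_\bullet$ over some $T_\beta$ in such a way that, in
the degrees~$\le2$, the complex $G_\bullet$ is the base change
of~\eqref{three-terms}. By Proposition~\ref{descent-prop}, the complex
$G_\bullet\ot_{T_\beta}T_\gamma$ is acyclic for large~$\gamma$.
In particular, the sequence
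\begin{equation} \label{three-terms-stage}
 E_2\ot_ST_\gamma\rarrow E_1\ot_ST_\gamma\rarrow E_0\ot_ST_\gamma
\end{equation}
is exact for large~$\gamma$.

The $S$-module $M_\alpha$ has a free resolution which begins with
$E_2\oplus E'\rarrow E_1\rarrow E_0$ and contains~\eqref{three-terms}
as a subcomplex. Hence $\Tor_1^S(M_\alpha,T_\gamma)$ is a quotient of
the middle homology of~\eqref{three-terms-stage}, and it vanishes for
large~$\gamma$. By Corollary~\ref{rigidity-cor}, we have
$\Tor_i^S(M_\alpha,T_\gamma)=0$ for all $i>0$ and the same~$\gamma$.
Passing to the direct limit proves~\eqref{key-implication}.

Now let $\fp$ be minimal over a finitely generated ideal of~$R$. Then
the maximal ideal of $R_\fp$ is the radical of a finitely generated
ideal, and Corollary~\ref{radical-cor} shows that $\pd_{R_\fp}M_\fp$ is
finite. By~\eqref{key-implication}, the complex $P_\bullet\ot_SR_\fp$
is a resolution of~$M_\fp$. Thus $\pd_{R_\fp}M_\fp\le N$ for all
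such primes, and Lemma~\ref{minimal-primes-lemma} gives $\pd_RM\le N$.

Consequently, \eqref{key-implication} applies to every prime of~$R$.
All the localizations of the $R$-modules $\Tor_i^S(M_\alpha,R)$,
\,$i>0$, vanish, so these modules vanish. The desired resolution of $M$
is $P_\bullet\ot_SR$.
\end{proof}

\begin{cor} \label{descent-cor}
Let $R$ be a ring admitting a faithfully flat map to an ind-regular
ring. Then every $R$-module of type\/~$\FP_\infty$ has finite
projective dimension. In particular, a coherent ring of prime
characteristic with flat Frobenius endomorphism and ind-regular
perfection is regular.
\end{cor}

\begin{proof}
Let $R\rarrow R'$ be the given map and $M$ be of type~$\FP_\infty$
over~$R$. Then $M\ot_RR'$ is of type~$\FP_\infty$ over $R'$, so its
projective dimension is at most some $N\ge0$. The $N$-th syzygy of $M$
is finitely presented, and it is flat by faithfully flat descent. Hence
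it is projective. For the last assertion, a flat Frobenius endomorphism
is faithfully flat, and so is the map to the direct limit of its
iterations.
\end{proof}

\subsection{Coherent ind-regular rings}

\begin{cor} \label{coherent-cor}
Let $R$ be a coherent ind-regular ring, and let $M$ and $L$ be finitely
presented $R$-modules. Then \par
\textup{(a)} $M$ has finite projective dimension, so the ring $R$ is
regular; \par
\textup{(b)} if\/ $\Tor_i^R(M,L)=0$ for some $i\ge1$, then\/
$\Tor_j^R(M,L)=0$ for all $j\ge i$.
\end{cor}

\begin{proof}
Part~(a) is a special case of Theorem~\ref{main-theorem}.

In part~(b), replacing $M$ by a syzygy, we may assume that $i=1$.
We may also assume that $R=\varinjlim_\gamma T_\gamma$ is local, as in
Section~\ref{setting-subsecn}. By part~(a), the modules $M$ and $L$
have finite free resolutions. Lift them to complexes $P_\bullet$ and
$Q_\bullet$ over some $T_\beta$, and put
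$C_\bullet=P_\bullet\ot_{T_\beta}Q_\bullet$. We indicate the base
change to $T_\gamma$ or $R$ by a superscript.

The sequence $C_2^R\rarrow C_1^R\rarrow C_0^R$ is exact by assumption.
The kernel of its first map is finitely presented, since $R$ is
coherent, so it has a finite free resolution. Splicing, we get
a bounded acyclic complex of finitely generated free $R$-modules.
Enlarging~$\beta$, we can lift it to a complex over $T_\beta$ that
agrees with $C_\bullet$ in the degrees~$\le2$.
Proposition~\ref{descent-prop} now shows that, for large~$\gamma$, the
complexes $P_\bullet^\gamma$ and $Q_\bullet^\gamma$ are acyclic and
$H_1(C_\bullet^\gamma)=0$. By Theorem~\ref{rigidity-theorem}, the
complex $C_\bullet^\gamma$ is acyclic for these~$\gamma$. Hence the
direct limit $C_\bullet^R$ is acyclic.
\end{proof}

We also record a consequence for matrix factorizations.
A \emph{factorization} of an element $w\in R$ is a pair of $R$-modules
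with maps $N^0\rightleftarrows N^1$ whose two compositions are equal
to~$w$. Positselski and \v S\v tov\'\i\v cek
\cite[Corollary~0.4 and Section~9.2]{PS} proved that, for a coherent
ring~$R$, the coderived category of factorizations (in the sense of
Becker) is compactly generated by the factorizations with finitely
presented components. This category is equivalent to the homotopy
category of factorizations with injective components, and short exact
sequences of factorizations induce distinguished triangles in
it~\cite[Section~7.3]{PS}.

\begin{cor}
Let $R$ be a coherent ind-regular ring and $w\in R$. Then the
factorizations of~$w$ with finitely generated projective components are
compact generators of the coderived category of factorizations of~$w$.
\end{cor}

\begin{proof}
Let $N$ be a factorization with finitely presented components. Choose
surjections $P^i\rarrow N^i$ from finitely generated free modules.
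They induce a surjection onto $N$ from the factorization with both
components $P^0\oplus P^1$ and the maps $\operatorname{diag}(1,w)$ and
$\operatorname{diag}(w,1)$. The components of the kernel are finitely
presented syzygies of $N^0$ and~$N^1$. By
Corollary~\ref{coherent-cor}(a), iterating this construction gives
a finite resolution of $N$ by factorizations with finitely generated
projective components. It remains to use the theorem just quoted.
\end{proof}

\subsection{Examples} \label{examples-subsecn}
Let $k$ be a field and $S_m=k[[x_1,\dotsc,x_{m+2}]]$, where $m\ge2$.
The construction of Bruns~\cite[Satz~3]{Bru}, applied to the Koszul
resolution of~$k$, produces a three-generated ideal $\fa_m\subset S_m$
with the following properties. The module $S_m/\fa_m$ has projective
dimension $m+2$, and it has a finite free resolution $F^{(m)}_\bullet$
with $\rk F^{(m)}_j=2j+1$ for all $j<m$.

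\begin{ex}
Theorem~\ref{main-theorem} fails for finitely presented modules.
Put $A=k[a,b,c]$, and let $A\rarrow S_m$ take $a$, $b$,~$c$ to the
generators of~$\fa_m$. The regular Noetherian rings
$R_m=S_2\times\dotsb\times S_m\times A$ form a directed system, with
the transition maps induced by $A\rarrow S_{m+1}\times A$. Every $S_m$
is a direct factor of the limit~$R$. Hence the $R$-module $R/(a,b,c)$
has infinite flat dimension.
\end{ex}

\begin{ex}
Theorem~\ref{main-theorem} fails for products in place of direct
limits. Put $R=\prod_mS_m$. For each~$j$, the ranks of the modules
$F^{(m)}_j$ are bounded, so $\prod_mF_j^{(m)}$ is a finitely generated
projective $R$-module. Thus the $R$-module $\prod_mS_m/\fa_m$ is of
type~$\FP_\infty$, while its projective dimension is infinite. By
Corollary~\ref{descent-cor}, the ring $R$ admits no faithfully flat map
to an ind-regular ring.

If $k$ has characteristic $p>0$, one can replace each $S_m$ by its
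perfection, which is faithfully flat over~$S_m$ by~\cite{Kun}. The
product is then a perfect ring. So Theorem~\ref{main-theorem} does not
extend to all rings with flat Frobenius endomorphism, either.
\end{ex}

\section{Self-Extensions in Characteristic Zero} \label{ext-secn}

This section is devoted to the proof of Theorem~\ref{intro-ext}. For
a $\boQ$-algebra $T$, we denote by $\Omega_T$ its module of K\"ahler
differentials over $\boQ$ and by $d\colon T\rarrow\Omega_T$ the
universal derivation. The formation of $\Omega_T$ commutes with
localizations and direct limits.

\subsection{Differentials and heights}
The following proposition resembles Krull's height theorem, with
differential forms playing the part of generators.

\begin{prop} \label{differential-height-prop}
Let $T$ be a Noetherian domain containing\/~$\boQ$ and
$I=(f_1,\dotsc,f_r)$ be a proper ideal in~$T$. Assume that there are
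forms $\omega_1,\dotsc,\omega_b\in\Omega_T$ such that
\begin{equation} \label{forms-condition}
 df_i\in I\Omega_T+T\omega_1+\dotsb+T\omega_b
 \qquad\text{for all }1\le i\le r.
\end{equation}
Then every prime minimal over $I$ has height at most~$b$.
\end{prop}

\begin{proof}
Localizing at such a prime, we may assume that $(T,\fn,k)$ is local and
$I$ is $\fn$-primary. Put $n=\dim T$. We have to show that $n\le b$,
and we may assume that $n\ge1$.

First we recall the construction of a Rees valuation of~$I$. The ring
$\gr_I(T)=\bigoplus_lI^l/I^{l+1}$ has dimension~$n$
\,\cite[Theorem~15.7]{Mat}. Choose a minimal prime $\mathfrak P$ of it
whose quotient ring has dimension~$n$. Since $\fn/I$ is nilpotent, this
quotient is a graded domain generated over~$k$ by the classes
$\bar f_i\in I/I^2$. After renumbering, we may assume that
$\bar f_1,\dotsc,\bar f_n$ are algebraically independent over~$k$
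modulo~$\mathfrak P$.

Consider the Noetherian domain $B=T[f_2/f_1,\dotsc,f_r/f_1]$. One has
$IB=f_1B$, and $\gr_I(T)[\bar f_1^{-1}]$ is the ring of Laurent
polynomials in $\bar f_1$ over $B/f_1B$. Therefore $\mathfrak P$
determines a prime $\fq\subset B$ minimal over~$f_1B$. It has height
one and lies over~$\fn$. Let $u_i$ be the residue of $f_i/f_1$
modulo~$\fq$. Then $u_1=1$, and $u_2,\dotsc,u_n$ are algebraically
independent over~$k$.

By the Krull--Akizuki theorem, $B_\fq$ is dominated by a discrete
valuation ring with the same field of fractions. By Cohen's structure
theorem, the completion of this valuation ring is isomorphic to
$K[[t]]$, where $K$ is its residue field. We obtain an embedding
$T\subset K[[t]]$ such that the constant terms of all the elements of
$T$ belong to the subfield $k\subset K$. Furthermore,
$IK[[t]]=t^eK[[t]]$ for some $e\ge1$, and there is an element
$c\in K\setminus\{0\}$ such that
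$$
 f_i\equiv c\,u_i\,t^e \pmod{t^{e+1}}, \qquad 1\le i\le n.
$$

Next we construct $n$ derivations of~$K[[t]]$. Put $D_1=t\,d/dt$.
Since $K$ has characteristic zero, there are $k$-linear derivations
$\theta_2,\dotsc,\theta_n$ of $K$ with $\theta_j(u_i)=\delta_{ij}$ for
$2\le i,j\le n$. For $j\ge2$, let $D_j$ act on power series by applying
$\theta_j$ to the coefficients. Each of $D_1,\dotsc,D_n$ takes $T$ into
$tK[[t]]$. For $j\ge2$, this is because the constant terms of the
elements of $T$ lie in~$k$. Hence the $T$-linear maps
$\lambda_j\colon\Omega_T\rarrow K[[t]]$ defined by
$\lambda_j(dx)=D_j(x)$ take values in $tK[[t]]$, and
\begin{equation} \label{error-term}
 \lambda_j(I\Omega_T)\subset t^{e+1}K[[t]].
\end{equation}

For $1\le i,j\le n$ we have $D_j(f_i)\equiv a_{ji}t^e\pmod{t^{e+1}}$,
where
$$
 a_{1i}=e\,c\,u_i \qquad\text{and}\qquad
 a_{ji}=\theta_j(c)\,u_i+c\,\delta_{ij} \quad\text{for }j\ge2.
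$$
For each $i\ge2$, subtract $u_i$ times the first column of the matrix
$(a_{ji})$ from its $i$-th column. The result is a triangular matrix,
and we find that $\det(a_{ji})=e\,c^n\ne0$.

On the other hand, by~\eqref{forms-condition} there are elements
$g_{li}\in T$ such that $df_i-\sum_{l=1}^bg_{li}\omega_l\in I\Omega_T$.
Applying~$\lambda_j$ and using~\eqref{error-term}, we get
$$
 \sum\nolimits_{l=1}^b\lambda_j(\omega_l)\,g_{li}\equiv a_{ji}t^e
 \pmod{t^{e+1}}.
$$
So the $n\times n$ matrix formed by the left-hand sides has determinant
congruent to $e\,c^nt^{ne}$ modulo~$t^{ne+1}$. In particular, it has
rank~$n$ over the field~$K((t))$. But it is the product of an
$n\times b$ matrix and a $b\times n$ matrix. Thus $n\le b$.
\end{proof}

\begin{rem}
The proposition fails in characteristic $p>0$. The generators of the
ideal $(x_1^p,\dotsc,x_n^p)\subset k[x_1,\dotsc,x_n]$ satisfy the
analogue of~\eqref{forms-condition} with $b=0$.
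\end{rem}

\subsection{The bound on projective dimension}

\begin{lem} \label{atiyah-lemma}
Let $R$ be an ind-regular local\/ $\boQ$-algebra, and let $M$ be an
$R$-module with a finite free resolution $(F_\bullet,\dd)$. Choose
bases in the modules~$F_i$, and denote by $f_1,\dotsc,f_r$ the entries
of all the differentials and by $I$ the ideal they generate.
If\/ $\Ext_R^1(M,M)$ is generated by $b$~elements, then there are
forms $\omega_1,\dotsc,\omega_b\in\Omega_R$ such that
$df_i\in I\Omega_R+\sum_lR\omega_l$ for all~$i$.
\end{lem}

\begin{proof}
Write $R=\varinjlim_\gamma T_\gamma$ as in
Section~\ref{setting-subsecn}. The rings $T_\gamma$ contain $\boQ$,
since the maps $T_\gamma\rarrow R$ are local. By Popescu's
theorem~\cite{Pop}, each of them is a direct limit of smooth
$\boQ$-algebras. So $\Omega_{T_\gamma}$ is a flat $T_\gamma$-module,
and $\Omega_R=\varinjlim_\gamma(\Omega_{T_\gamma}\ot_{T_\gamma}R)$ is
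a flat $R$-module.

Consider the complex $E^\bullet=\Hom_R(F_\bullet,F_\bullet)$ with the
differential $D(\varphi)=\dd\varphi-(-1)^{|\varphi|}\varphi\dd$.
We have $E^1=\bigoplus_i\Hom_R(F_i,F_{i-1})$ and
$H^1(E^\bullet)=\Ext^1_R(M,M)$. Applying~$d$ to every entry of every
matrix~$\dd_i$, we obtain an element $d\dd\in E^1\ot_R\Omega_R$.
Differentiating the equations $\dd_i\dd_{i+1}=0$ shows that $d\dd$ is
a cocycle. By flatness,
$$
 H^1(E^\bullet\ot_R\Omega_R)=\Ext^1_R(M,M)\ot_R\Omega_R.
$$
Let $\xi_1,\dotsc,\xi_b\in E^1$ be cocycles whose classes generate
$\Ext^1_R(M,M)$. Then
$$
 d\dd=\sum\nolimits_{l=1}^b\xi_l\ot\omega_l+(\dd h-h\dd)
$$
for some $\omega_l\in\Omega_R$ and $h\in E^0\ot_R\Omega_R$. The entries
of $\dd h-h\dd$ belong to $I\Omega_R$. Comparing the entries on the two
sides proves the lemma.
\end{proof}

\begin{thm} \label{ext-theorem}
Let $R$ be an ind-regular\/ $\boQ$-algebra and $M$ be an $R$-module of
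type\/~$\FP_\infty$. If the $R$-module\/ $\Ext^1_R(M,M)$ is generated
by $b$~elements, then\/ $\pd_RM\le b$.
\end{thm}

\begin{proof}
Since $M$ is of type~$\FP_\infty$, the formation of $\Ext_R^1(M,M)$
commutes with localization. In view of
Lemma~\ref{minimal-primes-lemma}, we may assume that
$R=\varinjlim_\gamma T_\gamma$ is local. By Theorem~\ref{main-theorem},
the minimal resolution $F_\bullet$ of $M$ has some finite length~$s$.
We may assume that $s\ge1$.

Apply Lemma~\ref{atiyah-lemma} to~$F_\bullet$. The elements~$f_i$, the
forms~$\omega_l$, and the finitely many relations provided by the lemma
can be lifted to some~$T_\beta$. Let $I\subset\fm_\beta$ be the ideal
generated by the lifted elements~$f_i$. Then the generators of
$IT_\gamma$ satisfy~\eqref{forms-condition} for all $\gamma\ge\beta$,
so $\hgt IT_\gamma\le b$ by
Proposition~\ref{differential-height-prop}. The ideal $IR$ contains the
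entries of~$\dd_s$, so $\hgt IT_\gamma\ge s$ for large~$\gamma$ by
Proposition~\ref{height-prop}. Hence $s\le b$.
\end{proof}

\subsection{Consequences}
Over a regular local ring, the argument gives information about the
whole minimal resolution.

\begin{cor} \label{noetherian-cor}
Let $S$ be a regular local\/ $\boQ$-algebra and $M$ be a nonzero
finitely generated $S$-module. Denote by~$b$ the minimal number of
generators of\/ $\Ext^1_S(M,M)$. Then \par
\textup{(a)} there is a prime\/ $\fp\subset S$ of height at most~$b$
such that $M$ and $M_\fp$ have the same Betti numbers; \par
\textup{(b)} if $M$ is not free, but is free at all the nonmaximal
primes, then $b\ge\dim S$; \par
\textup{(c)} for any proper ideal\/ $\fa\subset S$, the module\/
$\Hom_S(\fa,S/\fa)$ needs at least\/ $\pd_S(S/\fa)$ generators.
\end{cor}

\begin{proof}
Let $I$ be the ideal generated by the entries of the differentials in
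the minimal resolution of~$M$, and let $\fp$ be a prime minimal
over~$I$. By Lemma~\ref{atiyah-lemma} and
Proposition~\ref{differential-height-prop}, we have $\hgt\fp\le b$.
The resolution remains minimal after localization at~$\fp$, which
proves~(a). In the situation of part~(b), the module $M_\fp$ is not
free, so $\fp$ is the maximal ideal. Part~(c) follows from
Theorem~\ref{ext-theorem} and the isomorphism
$\Ext^1_S(S/\fa,S/\fa)\simeq\Hom_S(\fa,S/\fa)$.
\end{proof}

\begin{ex}
Let $\fa\subset S$ be generated by a regular sequence of length~$n$,
and put $M=S/\fa$. Then $\Ext^1_S(M,M)\simeq M^{\oplus n}$ and
$\pd_SM=n$. So the bound in Theorem~\ref{ext-theorem} is attained for
every value of~$b$.
\end{ex}

Finally, because the bound does not refer to a directed system, the
hypothesis of Corollary~\ref{coherent-cor}(a) can be weakened in
characteristic zero.

\begin{cor}
Let $R$ be a coherent\/ $\boQ$-algebra. Assume that the local ring
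$R_\fp$ is ind-regular for every prime\/~$\fp$ which is minimal over
a finitely generated ideal. Then $R$ is regular.
\end{cor}

\begin{proof}
Let $M$ be a finitely presented $R$-module. Since $R$ is coherent, $M$
is of type~$\FP_\infty$, and $\Ext^1_R(M,M)$ has a finite set of
generators, say of cardinality~$b$. By Theorem~\ref{ext-theorem}, we
have $\pd_{R_\fp}M_\fp\le b$ for all the primes in the statement.
Lemma~\ref{minimal-primes-lemma} gives $\pd_RM\le b$.
\end{proof}

\end{document}
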